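\documentclass[reprint,prd,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newtheorem{result}{Result}
\newcommand{\xb}{\bar x}

\begin{document}

\title{Two-body light-front wave function of the pion from general AdS/QCD models\\ at all photon virtualities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a general AdS/QCD background, the two-body light-front wave function (LFWF) is usually obtained by matching electromagnetic form factors at large $Q^2$, where the current no longer feels the background. We match the $\gamma^*\gamma^*\pi^0$ vertex instead and keep the confined current. For a general confining dilaton and warp factor, we prove that exactly one normalizable LFWF reproduces this vertex through the handbag diagram at all spacelike virtualities, and we give it explicitly. It is positive and symmetric, and it reduces to $6x(1-x)$ at zero separation. Its end-point slope is a sum over vector mesons that determines the background seen by the photon. It never has the factorized form given by the large-$Q^2$ matching. We evaluate it for the quadratic dilaton and bound its two-body probability by $15/16$ in a class of models.
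\end{abstract}

\maketitle

\section{Introduction}

Light-front wave functions (LFWFs) connect hadronic observables to quark and gluon degrees of freedom, and they are hard to compute in QCD. Brodsky and de T\'eramond obtained them from holography by comparing the light-front and AdS expressions for the electromagnetic form factor \cite{BdT06,BdT08}. Their comparison uses the free AdS current $zQK_1(zQ)$ and identifies the holographic coordinate $z$ with the variable $\zeta=\sqrt{x(1-x)}\,b$.

Vega and Martin Contreras \cite{VM} extended this procedure to general dilatons and asymptotically AdS metrics, by arguing that every current becomes free at large $Q^2$. Factorized wave functions of this type remain in use \cite{Deng}. The argument has three limitations. It is asymptotic in $Q^2$, it gives only the modulus of the LFWF, and it needs the assumption $z=\zeta$, because a form factor depends on one variable and a wave function on two. An effective LFWF that reproduces the confined current is known for the quadratic dilaton \cite{Review}, but it too relies on a choice of the variable $x$.

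The vertex $\gamma^*\gamma^*\to\pi^0$ depends on two virtualities and is linear in the LFWF. Grigoryan and Radyushkin derived its holographic form and found that its asymptotic limit corresponds to the distribution amplitude $6x(1-x)$ \cite{GR08}. Brodsky, Cao and de T\'eramond related it to light-front holography for one real photon \cite{BCdT}. Zuo and Huang extracted distribution amplitudes from it, and asked whether the extraction can be continued to moderate and low momenta \cite{ZH}. On the QCD side, Radyushkin expressed the handbag diagram through the transverse dependence of the two-body amplitude, without a twist expansion, and evaluated it for model wave functions \cite{Rad14}.

Here we solve the matching problem for this vertex in a general confining background. The solution, Eq.~\eqref{main}, holds at all virtualities, gives the amplitude itself, and is unique, so no relation between $z$ and $\zeta$ is assumed. The physical input on the light-front side is the handbag approximation, which takes the place of the two-body truncation of the Drell--Yan--West formula. We work with the pion in the chiral limit.

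Section~\ref{sec:match} sets up the matching and carries it out in two solvable cases. Section~\ref{sec:general} treats a general background and contains the three main results. Section~\ref{sec:ex} applies them to the four models of Ref.~\cite{VM}, and Sec.~\ref{sec:concl} gives our conclusions. The estimates on the bulk current are proved in the appendix.

\section{Two-body wave function from the two-photon vertex}\label{sec:match}

We write $\xb=1-x$. The usual matching equates
\begin{equation}\label{DY}
\int_0^1\!dx\!\int\! d^2b\,e^{i\xb\,\bm Q\cdot\bm b}|\widetilde\psi(x,b)|^2=\int_0^\infty\! dz\,\Phi(z)^2J(Q^2,z),
\end{equation}
where $\Phi$ is the hadron mode and $J$ is the bulk current. With $J\to zQK_1(zQ)$ and $z=\zeta$ one finds \cite{VM}
\begin{equation}\label{old}
|\widetilde\psi(x,b)|^2\propto x\xb\,\frac{|\Phi(\zeta)|^2}{2\pi\zeta}.
\end{equation}
Equation~\eqref{DY} alone cannot single out a solution. Its right side has a two-dimensional Fourier transform $\rho$, which is positive by Eq.~\eqref{laplace} below. Then $|\widetilde\psi|^2=q(x)\,\xb^2\rho(\xb b)$ solves it for every normalized $q\ge0$.

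On the light-front side we therefore turn to the matrix element \cite{Rad14}
\begin{multline}\label{bilocal}
\langle0|\bar q(-\tfrac r2)\gamma_\alpha\gamma_5t^3q(\tfrac r2)|\pi^0(P)\rangle\\
=if_\pi P_\alpha\!\int_0^1\!dx\,e^{-i(x-\frac12)P\cdot r}\psi\big(x,\sqrt{-r^2}\big)+r_\alpha(\cdots),
\end{multline}
where $P^2=0$, $f_\pi\simeq92$ MeV, and a straight Wilson line is understood. On the plane $r^+=0$, $\sqrt{-r^2}$ is the transverse separation $b$. We take $\psi(x,b)$ as the gauge-invariant definition of the two-body LFWF with $L_z=0$; Ref.~\cite{Rad14} calls it the impact parameter distribution amplitude. In the normalization of Eq.~\eqref{DY},
\begin{equation}\label{norm}
\widetilde\psi=\sqrt{\pi/3}\,f_\pi\,\psi,\qquad
P_{q\bar q}=\frac{\pi f_\pi^2}{3}\int dx\,d^2b\,|\psi|^2 .
\end{equation}

In the handbag diagram a free massless quark propagates between two photons with $q_i^2=-Q_i^2$ and $q_1+q_2=P$. The term proportional to $r_\alpha$ drops out against the Levi-Civita tensor. What remains is the Euclidean integral
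\begin{equation}
\int d^4r\,e^{i\ell\cdot r}\frac{r_\alpha\,\psi(x,|r|)}{2\pi^2r^4}=i\ell_\alpha\,G(x,\ell^2),
\end{equation}
with $\ell=xq_1-\xb q_2$ and
\begin{align}
G(x,s)&=\frac2s\int_0^\infty\frac{db}{b}\,J_2(\sqrt s\,b)\,\psi(x,b)\label{Gb}\\
&=\frac{\pi}{s^2}\int_0^sdk^2\,(s-k^2)\,\widehat\psi(x,k).\label{Gk}
\end{align}
Here $\psi=\int d^2k\,e^{i\bm k\cdot\bm b}\widehat\psi$. Charge conjugation makes $\psi$ symmetric under $x\leftrightarrow\xb$, so the direct and crossed diagrams are equal. The transition form factor is
\begin{equation}\label{FLF}
F(Q_1^2,Q_2^2)=\frac{2f_\pi}{3}\int_0^1dx\,G\big(x,\,xQ_1^2+\xb Q_2^2\big).
\end{equation}
For $Q_2=0$ this is Eq.~(31) of Ref.~\cite{Rad14}, up to normalization. If $\psi$ does not depend on $b$, then $G=\psi/s$ and we recover the leading-twist formula \cite{LB}.

On the gravity side, take the warp factor $A(z)=\ln(R/z)+h(z)$ and a dilaton $\phi(z)$. The photon sees only the combination
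\begin{equation}
\chi=\phi-h,\qquad w(z)=e^{-\chi(z)}/z .
\end{equation}
We absorb $\chi(0)$ in the gauge coupling, which is then $g_5=2\pi$. The current is the solution of
\begin{equation}\label{eom}
(wJ')'=Q^2wJ,\quad J(Q^2,0)=1,\quad\int_1^\infty\! wJ^2dz<\infty .
\end{equation}
The Chern--Simons term gives \cite{GR08}
\begin{equation}\label{FAdS}
F(Q_1^2,Q_2^2)=\frac1{4\pi^2f_\pi}\int_0^\infty\! dz\,\omega(z)J(Q_1^2,z)J(Q_2^2,z).
\end{equation}
Here $\omega=-\Psi'$, and the pion profile $\Psi$ is the axial bulk-to-boundary propagator at zero momentum, which falls from $1$ to $0$. The holographic formula for $f_\pi$ \cite{EKSS,GR08} lets us write
\begin{equation}\label{theta}
\omega(z)=4\pi^2f_\pi^2\,z\,\theta(z),\qquad\theta(0)=1 .
\end{equation}

To compare Eqs.~\eqref{FLF} and \eqref{FAdS}, we represent the current as a Laplace transform,
\begin{equation}\label{laplace}
J(Q^2,z)=\int_0^\infty d\tau\,e^{-Q^2\tau}p(\tau,z).
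\end{equation}
Unlike the function $g(Q^2,x)$ of Ref.~\cite{VM}, $p$ does not depend on $Q^2$. Define
\begin{align}
W(\tau_1,\tau_2)&=\int_0^\infty dz\,\omega(z)\,p(\tau_1,z)\,p(\tau_2,z),\label{W}\\
\sigma(x,T)&=\frac{3T}{8\pi^2f_\pi^2}\,W(xT,\xb T).\label{sigma}
\end{align}
We now set $\tau_1=xT$ and $\tau_2=\xb T$. This is the finite-$Q^2$ version of a change of variables made in Ref.~\cite{GR08}. Equation~\eqref{FAdS} becomes
\begin{equation}\label{Fsigma}
F=\frac{2f_\pi}3\int_0^1\!dx\!\int_0^\infty\! dT\,\sigma(x,T)\,e^{-T(xQ_1^2+\xb Q_2^2)} .
\end{equation}
The Gaussian integral
\begin{equation}\label{gauss}
\frac2s\int_0^\infty\frac{db}b\,J_2(\sqrt s\,b)\Big(\frac{b^2}{4T}\Big)^2e^{-b^2/4T}=Te^{-sT}
\end{equation}
shows that Eq.~\eqref{Fsigma} has exactly the form \eqref{FLF}, with
\begin{equation}\label{main}
\boxed{\;\psi(x,b)=\int_0^\infty\frac{dT}T\,\sigma(x,T)\Big(\frac{b^2}{4T}\Big)^2e^{-b^2/4T}.\;}
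\end{equation}
Section~\ref{sec:general} justifies these steps for a general background.

\subsection{Example 1: Free current}

For $\chi=0$ we have $J=zQK_1(zQ)$, and $p$ equals
\begin{equation}\label{p0}
p_0(\tau,z)=\frac{z^2}{4\tau^2}\,e^{-z^2/4\tau}.
\end{equation}
Carrying out the $T$ integral in Eq.~\eqref{main} gives
\begin{equation}\label{free}
\psi(x,b)=6x\xb\int_0^\infty dz\,\frac{24\,\zeta^4z^5}{(\zeta^2+z^2)^5}\,\theta(z).
\end{equation}
The variable $\zeta$ has appeared without being assumed. The kernel has unit integral and its maximum is at $z=\zeta$, so the usual identification is replaced by an average around that point.

For later use we record that $p=p_0$ and $\theta=1$ give
\begin{equation}\label{W0}
W=\frac{16\pi^2f_\pi^2\,\tau_1\tau_2}{(\tau_1+\tau_2)^3},\qquad\sigma=6x\xb .
\end{equation}

\subsection{Example 2: Quadratic dilaton}

For $\chi=\kappa^2z^2$ \cite{KKSS}, the integral representation of the current in Ref.~\cite{GR07} is equivalent to
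\begin{equation}
p=\frac{4\kappa^4z^2(1+t)}{t^2}\,e^{-\kappa^2z^2/t},\qquad t=e^{4\kappa^2\tau}-1 .
\end{equation}
Take the Gaussian profile $\Psi=\theta=e^{-\lambda z^2}$, for which Eq.~\eqref{theta} requires $\lambda=2\pi^2f_\pi^2$. The $z$ integral is elementary. With $t_1=t(xT)$ and $t_2=t(\xb T)$,
\begin{equation}\label{sw}
\sigma(x,T)=\frac{24\kappa^2T\,e^{4\kappa^2T}\,t_1t_2}{\big[t_1+t_2+(\lambda/\kappa^2)\,t_1t_2\big]^3}.
\end{equation}
This simplifies when $\lambda=\kappa^2$, that is, when the $\rho$ mass $m=2\kappa$ obeys $m^2=8\pi^2f_\pi^2$. Putting $u=e^{-m^2T}$, we get
\begin{equation}
\sigma=6m^2T\,\frac{u\,(1-u^x)(1-u^{\xb})}{(1-u)^3}.
\end{equation}
Expanding in $u$ and integrating over $T$, we obtain
\begin{multline}\label{swpsi}
\psi(x,b)=\frac34m^2b^2\sum_{n\ge1}n(n+1)\big[\mathcal K(n)+\mathcal K(n+1)\\
-\mathcal K(n+x)-\mathcal K(n+\xb)\big],
\end{multline}
where $\mathcal K(a)=\sqrt a\,mb\,K_1(\sqrt a\,mb)$. At large $b$ and fixed $0<x<1$, $\psi\simeq\frac32(mb)^3K_1(mb)$. The falloff is exponential and is set by the $\rho$ mass, whereas Eq.~\eqref{old} gives a Gaussian.

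\section{General soft-wall model at all $Q^2$}\label{sec:general}

Introduce the potential
\begin{equation}\label{U}
U(z)=\frac{\chi'^2}{4}+\frac{\chi'}{2z}-\frac{\chi''}{2}.
\end{equation}
We measure $z$ in an arbitrary fixed unit. The letter $C$ denotes constants that depend only on the model. Our assumptions are the following.
\begin{itemize}
\item[(H1)] \emph{Asymptotically AdS.} $\chi\in C^2(0,\infty)$, and $|\chi|+z|\chi'|+z^2|\chi''|\le Cz^\nu$ for $z\le1$ and some $0<\nu\le2$.
\item[(H2)] \emph{Confinement.} $U\to\infty$ as $z\to\infty$, and $\int_1^\infty w\,dz<\infty$. The second condition is equivalent to $J(0,z)=1$.
\item[(H3)] \emph{Pion profile.} $\theta\ge0$ is continuous on $[0,\infty)$, $\theta(0)=1$ and $\int\omega\,dz=1$. The form factor \eqref{FAdS} has a finite slope at $Q_1=Q_2=0$.
\end{itemize}

The substitution $J=z^2e^{\chi/2}u$ turns Eq.~\eqref{eom} into $(H+Q^2)u=0$ for a radial function on $\mathbb R^4$, where
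\begin{equation}
H=-\Delta_4+U(|y|),\qquad|y|=z .
\end{equation}
Let $M_0^2<M_1^2<\dots$ be the radial eigenvalues of $H$, and let $u_n$ be the normalized eigenfunctions. The vector meson modes are $v_n=\sqrt2\,\pi z^2e^{\chi/2}u_n$, with $\int wv_n^2\,dz=1$. Their decay constants are
\begin{equation}\label{Fn}
F_n=g_5^{-1}\,wv_n'\big|_{z=0}=\sqrt2\,u_n(0).
\end{equation}
In terms of the kernel $k_\tau$ of $e^{-\tau H}$, set
\begin{equation}\label{pk}
p(\tau,z)=4\pi^2z^2e^{\chi(z)/2}\,k_\tau(y,0).
\end{equation}
The appendix shows that (H1) and (H2) imply $M_0^2>0$ and the following properties.
\begin{itemize}
\item[(P1)] $p$ is positive and continuous, and Eq.~\eqref{laplace} holds for all $Q^2\ge0$. In particular $\int p\,d\tau=1$.
\item[(P2)] For $z\le1$, $p\le Cz^2\tau^{-2}e^{-z^2/8\tau}$ if $\tau\le1$, and $p\le Cz^2e^{-M_0^2\tau}$ if $\tau\ge1$.
\item[(P3)] For $z\ge1$, $p\le C\min(\tau^2,1)$.
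\item[(P4)] $p/p_0\to1$ as $\tau\to0$ with $z^2/\tau$ fixed.
\item[(P5)] If $U\ge0$, then $p\le e^{\chi/2}p_0$.
\end{itemize}
By dominated convergence, (P1), (P2) and (P4) give $J(Q^2,t/Q)\to tK_1(t)$ as $Q\to\infty$. This is the limit on which Ref.~\cite{VM} rests.

Two bounds on $W$ follow. Let $I(\tau)=\int\omega p\,dz$, so that $\int I\,d\tau=1$. By (P2) and (P3), $I\le C$ and $\sup_zp\le C\max(\tau^{-1},1)$. One of $\tau_1,\tau_2$ is at least half of $T=\tau_1+\tau_2$, and hence
\begin{equation}\label{B1}
W\le C\max(T^{-1},1).
\end{equation}
Next, let $d(\tau)=\tau^{-2}$ for $\tau\le1$ and $d(\tau)=e^{-M_0^2\tau}$ for $\tau>1$. For $z\le1$ we use $p(\tau_2,z)\le Cz^2d(\tau_2)$ and $\int_0^1z^3p(\tau_1,z)\,dz\le C\tau_1$. For $z\ge1$ we use $p(\tau_1,z)\le C\tau_1$. Together these give
\begin{equation}\label{B2}
W\le C\tau_1\big[d(\tau_2)+I(\tau_2)\big].
\end{equation}

\subsection{Existence and uniqueness}

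By (P1) and (H3), $W$ is a positive symmetric probability density. Therefore Eq.~\eqref{Fsigma} holds, and the function \eqref{main} is positive and symmetric under $x\leftrightarrow\xb$. Integrating it over $b$ and $x$,
\begin{equation}\label{sumrule}
\int dx\,d^2b\,\psi=8\pi\int dx\,dT\,\sigma=\frac3{\pi f_\pi^2}.
\end{equation}
Since $|J_2(t)|\le t^2/8$, this allows us to insert Eq.~\eqref{main} in Eqs.~\eqref{Gb} and \eqref{FLF} and exchange the integrals. Equation~\eqref{gauss} then reproduces Eq.~\eqref{Fsigma} for all $Q_1^2,Q_2^2\ge0$.

For the norm, the $b$ integral gives
\begin{equation}\label{L2}
\int d^2b\,\psi^2=96\pi\!\int\! dT\,dT'\,\frac{T^2T'^2\,\sigma(x,T)\sigma(x,T')}{(T+T')^5}.
\end{equation}
We use $\sigma\sigma'\le(\sigma^2+\sigma'^2)/2$ and $\int_0^\infty t^2(1+t)^{-5}dt=1/12$. The right side is then at most $8\pi\int\sigma^2dT$. By Eq.~\eqref{B1},
\begin{align}
\int dx\,dT\,\sigma^2&=C\int d\tau_1d\tau_2\,TW^2\nonumber\\
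&\le C\int d\tau_1d\tau_2\,(1+T)\,W .
\end{align}
This is finite, because $\int d\tau_1d\tau_2\,TW$ equals $-2\,\partial\ln F/\partial Q_1^2$ at the origin.

To prove uniqueness, let $\psi$ now be the difference of two square integrable solutions, so that Eq.~\eqref{FLF} gives zero. Write $N(x)^2=\int d^2b\,|\psi|^2$. The Cauchy--Schwarz inequality in Eq.~\eqref{Gb} gives
\begin{equation}\label{Gbound}
|G(x,s)|\le C\,N(x)\,s^{-1/2},
\end{equation}
and $N$ is integrable on $(0,1)$. Take a smooth function $\varphi$ with compact support in $(0,\infty)$, and integrate $\varphi(s)F(s+\delta,s)$ over $s$. For small $|\delta|$ we get
\begin{equation}
\int_0^1dx\int ds\,\varphi(s-x\delta)\,G(x,s)=0 .
\end{equation}
Differentiating $n$ times at $\delta=0$ shows that
\begin{equation}
m_n(s)=\int_0^1dx\,x^n\,G(x,s)
\end{equation}
has vanishing $n$th derivative in the sense of distributions. It is therefore a polynomial in $s$. By Eq.~\eqref{Gbound} it tends to zero at infinity, so $m_n=0$ for every $n\ge0$. A function on $(0,1)$ whose moments all vanish is zero, and thus $G=0$ almost everywhere. Finally, Eq.~\eqref{Gk} gives $\pi\widehat\psi(x,\sqrt s)=\partial_s^2(s^2G)=0$. We have proved:

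\begin{result}\label{r1}
Under (H1)--(H3) there is exactly one square integrable $\psi(x,b)$ whose form factor \eqref{FLF} equals the holographic form factor \eqref{FAdS} for all $Q_1^2,Q_2^2>0$. It is given by Eq.~\eqref{main}, and the equality extends to real photons. It is positive, symmetric under $x\leftrightarrow1-x$, and obeys the sum rule \eqref{sumrule}.
\end{result}

\subsection{Short distances and end points}

Consider first $T\to0$ at fixed $x$. By (P3), the region $z\ge1$ contributes $O(T^4)$ to $W$. In the region $z\le1$ we put $z=\sqrt T\,t$. Property (P2) supplies a dominating function, and (P4) allows us to replace $p$ by $p_0$ and $\theta$ by $1$. Equation~\eqref{W0} then gives $\sigma\to6x\xb$. Now write Eq.~\eqref{main} as
\begin{equation}\label{avg}
\psi(x,b)=\int_0^\infty dt\,t\,e^{-t}\,\sigma\big(x,b^2/4t\big).
\end{equation}
Since $\sigma\le C(1+T)$ by Eq.~\eqref{B1}, dominated convergence yields
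\begin{equation}\label{DA}
\lim_{b\to0}\psi(x,b)=6x(1-x).
\end{equation}
This extends the hard-wall result of Ref.~\cite{GR08} to all the backgrounds considered here. The normalization $\int\psi(x,0)\,dx=1$ required by Eq.~\eqref{bilocal} was not imposed, and it comes out correctly.

Consider next $x\to0$ at fixed $T$, so that $\tau_1\to0$ and $\tau_2\to T$. The region $z\ge1$ contributes $O(\tau_1^2)$ to $W$. In the rest we put $z=\sqrt{\tau_1}\,t$. The kernel $k$ is continuous, so $p(\tau_2,z)/z^2\to4\pi^2k_T(0,0)$. Using (P2), (P4) and $\int z^3p_0(\tau,z)\,dz=16\tau$, we find $W/\tau_1\to256\pi^4f_\pi^2\,k_T(0,0)$. Equivalently,
\begin{equation}\label{sigend}
\frac{\sigma(x,T)}{6x}\to16\pi^2T^2k_T(0,0)=8\pi^2T^2\sum_nF_n^2\,e^{-M_n^2T}.
\end{equation}

This limit can be taken inside Eq.~\eqref{main}. Fix $b>0$, and let $x\le1/2$ and $L\ge2$. On $T\le L$, Eq.~\eqref{B2} gives $\sigma/x\le C(1+T^2)$, so dominated convergence applies. The region $T>L$ contributes to $\psi/x$ at most
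\begin{equation}
\frac{Cb^4}{L}\int_L^\infty dT\,\big[d(\xb T)+I(\xb T)\big]\le\frac{Cb^4}L,
\end{equation}
uniformly in $x$. Letting $L\to\infty$, we arrive at
\begin{equation}\label{end}
S(b)\equiv\lim_{x\to0}\frac{\psi(x,b)}{6x}=\pi^2b^4\sum_nF_n^2\,K_0(M_nb).
\end{equation}
The pion profile has dropped out, and only the spectral function of the vector current remains. As a check, Eq.~\eqref{swpsi} gives $S=\frac18(mb)^4\sum_{n\ge1}nK_0(\sqrt n\,mb)$. This agrees with the soft-wall values $M_n^2=(n+1)m^2$ and $F_n^2=(n+1)m^4/8\pi^2$ \cite{KKSS}.

Equation~\eqref{end} has two consequences. First, suppose that $\psi=X(x)Y(\zeta)$, as in Eq.~\eqref{old}. Equation~\eqref{DA} forces $X=6x\xb/Y(0^+)$. Since $\zeta\to0$ when $x\to0$ at fixed $b$, we would have $S(b)=1$ for all $b$. This is impossible, because Eq.~\eqref{end} tends to zero at large $b$.

Second, $S(b)/b^4$ is a Laplace transform of $Tk_T(0,0)$ in the variable $1/T$. It therefore determines the measure $\sum_nu_n(0)^2\delta(s-M_n^2)$. Up to the factor $2\pi^2$, this is the spectral measure of
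\begin{equation}\label{radial}
-\partial_z^2+\frac3{4z^2}+U(z)
\end{equation}
for the solution that behaves as $z^{3/2}$ at the origin. Eckhardt proved that two operators $-\partial_z^2+l(l+1)/z^2+U$, with $l>-1/2$ and $z|U|$ integrable near zero, coincide if their spectral measures do \cite[Sec.~5]{Eck}. This applies with $l=1/2$, so $U$ is determined. The function $w^{1/2}$ is the zero-energy solution of the operator \eqref{radial} that is square integrable at infinity. Its normalization is fixed by $\chi(0)=0$, so $\chi$ is determined as well. In summary:

\begin{result}\label{r2}
Under (H1)--(H3), the LFWF has the limits \eqref{DA} and \eqref{end}. It is never of the form $X(x)Y(\zeta)$. Its end-point slope determines $\phi(z)-h(z)$ for all $z$.
\end{result}

\subsection{Two-body probability}

A Fock component must have $P_{q\bar q}\le1$. The matching does not impose this, so it is a test of the model. Let $\sigma_*$ be the supremum of $\sigma$. In Eq.~\eqref{L2} we use the symmetry to restrict to $T'<T$, and we bound $\sigma(x,T')$ by $\sigma_*$. Since $\int_0^1t^2(1+t)^{-5}dt=5/192$,
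\begin{equation}
\int d^2b\,\psi^2\le5\pi\sigma_*\int dT\,\sigma .
\end{equation}
Equations~\eqref{norm} and \eqref{sumrule} then give $P_{q\bar q}\le\frac58\sigma_*$.

Now suppose that $U\ge0$ and $\theta\le e^{-\chi}$. By (P5), the integrand of $W$ is at most its value for $p=p_0$ and $\theta=1$. Hence $\sigma\le6x\xb\le3/2$ by Eq.~\eqref{W0}, and Eq.~\eqref{avg} transfers the bound to $\psi$. Thus:

\begin{result}\label{r3}
Assume (H1)--(H3), $U\ge0$ and $\theta\le e^{-\chi}$. Then $\psi(x,b)\le6x(1-x)$ and $P_{q\bar q}\le15/16$.
\end{result}

Because $U=\chi'^2/4-(z/2)(\chi'/z)'$, the condition $U\ge0$ holds whenever $\chi'/z$ is nonincreasing. This includes $\chi=(\kappa z)^a$ with $1<a\le2$.

\section{Examples}\label{sec:ex}

Table~\ref{tab} lists $\chi$ for the four models studied in Ref.~\cite{VM}. Each satisfies (H1) with the stated $\nu$. Each also satisfies (H2), since $\chi$ and $U$ grow quadratically. Results~\ref{r1} and \ref{r2} therefore hold in all four, for any pion profile that obeys (H3). The four functions $\chi$ differ, so the four LFWFs have different end-point slopes, whichever profiles are chosen.

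\begin{table}[b]
\caption{The backgrounds of Ref.~\cite{VM} as seen by the photon. In model 3 the constant $\chi(0)$ has been subtracted.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{clcc}
Model&$\chi(z)$&$\nu$&$U(z\to\infty)$\\ \hline
1&$\kappa^2z^2$&2&$\kappa^4z^2$\\
2&$\mu_G^2z^2\tanh(\mu_{G^2}^4z^2/\mu_G^2)$&2&$\mu_G^4z^2$\\
3&$\kappa^2z^2+Mz+\tanh(\frac1{Mz}-G)-1$&1&$\kappa^4z^2$\\
4&$|k|z^2/2$&2&$k^2z^2/4$
\end{tabular}
\end{ruledtabular}
\end{table}

In models 1 and 4 with the Gaussian profile, the LFWF is the single integral \eqref{main} of the elementary function \eqref{sw}. The parameters of Ref.~\cite{VM} give $\kappa^2\simeq0.14$ GeV$^2$ in model 1 and an effective $\kappa^2=|k|/2\simeq0.04$ GeV$^2$ in model 4. Both are below $\lambda=2\pi^2f_\pi^2\simeq0.17$ GeV$^2$. Hence $\theta\le e^{-\chi}$, and Result~\ref{r3} applies.

In models 2 and 3 the kernel follows from the vector meson modes, because Eq.~\eqref{pk} is equivalent to
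\begin{equation}
p(\tau,z)=g_5\sum_nF_n\,v_n(z)\,e^{-M_n^2\tau}.
\end{equation}
Given the pion profile, the LFWF then requires only the two integrals \eqref{W} and \eqref{main}. We have not established $P_{q\bar q}\le1$ for these two models.

\section{Conclusions}\label{sec:concl}

The two-photon vertex determines the two-body LFWF of the pion in every AdS/QCD model that satisfies (H1)--(H3). Compared with Ref.~\cite{VM}, the matching holds at all virtualities, it fixes the amplitude and not only its modulus, and its solution is unique. The background enters through the photon as well as through the hadron mode. For this reason no choice of $\Phi$ in Eq.~\eqref{old} reproduces the vertex of a confining model. Equation~\eqref{end} also gives a relation with no free parameters, which ties the end point of the pion wave function to the isovector spectral function measured in $e^+e^-$ annihilation.

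The matching is exact within the handbag approximation, which assigns the whole amplitude to the two-body term and neglects radiative corrections. As with Eq.~\eqref{old}, the result is therefore an effective wave function. In particular, the sum rule \eqref{sumrule} is twice the value of Brodsky, Huang and Lepage, who attribute half of the real-photon amplitude to higher Fock states \cite{BHL}. We do not claim that $\psi$ also saturates the electromagnetic form factor. Quark masses, other mesons and hard walls are not covered by our proofs.

\appendix
\section{Properties of $p(\tau,z)$}

Positive Laplace representations of this kind are classical for first-passage times of diffusions. The related complete monotonicity of holographic overlaps is noted in Ref.~\cite{Mamo}. Here we derive the estimates used in the text.

We rely on the following facts \cite{Simon,BHLes}. Let $V$ be a potential on $\mathbb R^4$ whose negative part is in the Kato class and whose positive part is locally in that class. Then the heat kernel of $-\Delta_4+V$ is jointly continuous for $\tau>0$ and equals
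\begin{equation}\label{FK}
k_\tau(y,y')=\frac{e^{-|y-y'|^2/4\tau}}{(4\pi\tau)^2}\,\Big\langle e^{-\int_0^\tau V(B_t)\,dt}\Big\rangle ,
\end{equation}
where the average is over Brownian bridges from $y$ to $y'$. Moreover, for $\tau\le1$,
\begin{equation}\label{GB}
k_\tau(y,y')\le C\tau^{-2}e^{-|y-y'|^2/8\tau}.
\end{equation}
By (H1), $|U|\le Cz^{\nu-2}$ for $z\le1$. Together with (H2), this shows that these facts apply to $V=U$ and to $V=2\min(U,0)$. Equation~\eqref{FK} immediately gives $p>0$ and (P5).

\emph{Mass gap.} Since $U\to\infty$, the spectrum of $H$ is discrete, and the ground state is radial and positive. The mode $v_0>0$ vanishes at $z=0$, so $v_0'(z_1)>0$ for some $z_1$. Suppose that $M_0^2\le0$. Then $(wv_0')'=-M_0^2wv_0\ge0$, so $wv_0'\ge c>0$ for $z\ge z_1$. By the Cauchy--Schwarz inequality,
\begin{equation}
(Z-z_1)^2\le\int_{z_1}^Z\frac{v_0^2}{v_0'}dz\int_{z_1}^Z\frac{v_0'}{v_0^2}dz\le\frac{\int wv_0^2\,dz}{c\,v_0(z_1)}
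\end{equation}
for every $Z>z_1$, which is impossible. Hence $M_0^2>0$.

\emph{Proof of (P2).} For $\tau\le1$ use Eq.~\eqref{GB}. For $\tau\ge1$ the spectral theorem gives
\begin{equation}
k_\tau(y,0)\le e^{-M_0^2(\tau-1)}\big[k_1(y,y)\,k_1(0,0)\big]^{1/2},
\end{equation}
and the bracket is bounded by Eq.~\eqref{GB}.

\emph{Proof of (P4).} Put $y=\sqrt\tau\,\eta$ with $\eta$ fixed. By scaling, the integral in the exponent of Eq.~\eqref{FK} is $\tau\int_0^1U(\sqrt\tau\,|\beta_s|)\,ds$, where $\beta$ is a bridge from $\eta$ to $0$ in unit time. For each path and small enough $\tau$, its modulus is at most $C\tau^{\nu/2}\int_0^1|\beta_s|^{\nu-2}ds$. The last integral is finite almost surely, because $\langle|\beta_s|^{\nu-2}\rangle\le C[s(1-s)]^{\nu/2-1}$. The exponential therefore tends to $1$ almost surely. Its second moment stays bounded, by Eq.~\eqref{GB} for $V=2\min(U,0)$, so its average also tends to $1$. Since $\chi(z)\to0$, this proves (P4).

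\emph{Proof of (P1).} For $Q^2\ge0$, the radial function $\int_0^\infty e^{-Q^2\tau}k_\tau(y,0)\,d\tau$ solves $(H+Q^2)u=0$ away from the origin. It is square integrable on $|y|\ge1$, by Eq.~\eqref{GB} for $\tau\le1$ and by the mass gap for $\tau\ge1$. Hence $\int e^{-Q^2\tau}p\,d\tau$ satisfies the differential equation and the infrared condition in Eq.~\eqref{eom}. To find its value at $z\to0$, put $\tau=z^2t$. By (P2) and (P4) the limit is
\begin{equation}
\int_0^\infty\frac{dt}{4t^2}\,e^{-1/4t}=1 .
\end{equation}
Since $U$ is bounded below at infinity, the solution that is square integrable there is unique up to a factor. This proves Eq.~\eqref{laplace}. At $Q=0$ the constant $1$ is that solution, by (H2).

\emph{Proof of (P3).} A path from $|y|=z>1$ to the origin must cross the unit sphere. Let $t_*$ be the first time it does so. The strong Markov property gives
\begin{equation}
k_\tau(y,0)=E_y\Big[e^{-\int_0^{t_*}U\,dt}\,k_{\tau-t_*}(B_{t_*},0);\ t_*<\tau\Big],
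\end{equation}
where $E_y$ averages over free Brownian paths starting at $y$. The last kernel is the same at all points of the sphere. Therefore
\begin{equation}
p(\tau,z)=\int_{[0,\tau)}\mu_z(dt)\,p(\tau-t,1)
\end{equation}
for a positive measure $\mu_z$. Integrating over $\tau$ and using (P1) shows that $\mu_z$ has total mass one. Hence $p(\tau,z)\le\sup_{t\le\tau}p(t,1)$, which is at most $C\min(\tau^2,1)$ by (P2).

\end{document}
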